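\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title[Isolated singularities for Choquard equations]{A short proof of the classification of isolated singularities for Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.}
Chen and Zhou classified the behavior at the origin of the positive solutions $u\in L^p(\R^N)$ of
$$-\Delta u+u=I_\alpha[u^p]u^q\ \ {\rm in}\ \R^N\setminus\{0\},\qquad \lim_{|x|\to+\infty}u(x)=0,$$
where $N\ge3$, $\alpha\in(0,N)$, $p>0$ and $q\ge1$. We give an elementary, self-contained proof of their whole classification theorem, with no bootstrap. For subcritical exponents, both the removability statement and the exact asymptotics follow from one pointwise inequality, $0\le u-k\Gamma_0\le\varepsilon u+C_\varepsilon$. Here $\Gamma_0$ is the fundamental solution of $-\Delta+1$ and $k$ is the mass at the origin.
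\end{quote}

\section{Introduction}

The subject of this note is the singularity at the origin of positive solutions of the Choquard problem
\begin{equation}\label{eq}
-\Delta u+u=I_\alpha[u^p]u^q\quad{\rm in}\ \ \R^N\setminus\{0\},\qquad \lim_{|x|\to+\infty}u(x)=0.
\end{equation}
Throughout, $N\ge3$, $\alpha\in(0,N)$, $p>0$, $q\ge1$, and
$$I_\alpha[h](x)=\int_{\R^N}|x-y|^{\alpha-N}h(y)\,dy.$$
The model case $N=3$, $\alpha=p=2$, $q=1$ comes from the theories of the polaron and of the one-component plasma; see the survey \cite{MVS}.

For local equations, Brezis and Lions \cite{BL} showed that an isolated singularity of a nonnegative supersolution adds at most a Dirac mass to the equation. Lions \cite{L} classified the singularities of $-\Delta u=u^p$ for $1<p<\frac N{N-2}$, and larger exponents were treated in \cite{GS,CGS}. The counterpart of Lions' classification for \eqref{eq} is the main theorem of Chen and Zhou \cite{CZ}. As in their paper, a classical solution is a function $u\in C^2(\R^N\setminus\{0\})$ for which $I_\alpha[u^p]$ is finite away from the origin and \eqref{eq} holds pointwise.

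\begin{theorem}[{\cite[Theorem 1.1]{CZ}}]\label{main}
Let $u\in L^p(\R^N)$ be a positive classical solution of \eqref{eq}. Then $I_\alpha[u^p]u^q$ is integrable on $\R^N$, and for some $k\ge0$ we have $-\Delta u+u=I_\alpha[u^p]u^q+k\delta_0$, in the sense that
\begin{equation}\label{weak}
\int_{\R^N}\big[u(-\Delta\xi+\xi)-I_\alpha[u^p]u^q\xi\big]\,dx=k\xi(0)\quad\text{for all }\xi\in C_c^\infty(\R^N).
\end{equation}

$(i)$ The constant $k$ vanishes in the supercritical range
\begin{equation}\label{super}
p+q\ge\frac{N+\alpha}{N-2}\quad{\rm or}\quad p\ge\frac N{N-2}\quad{\rm or}\quad q\ge\frac N{N-2}.
\end{equation}

$(ii)$ In the subcritical range
\begin{equation}\label{sub}
p+q<\frac{N+\alpha}{N-2},\qquad p<\frac N{N-2},\qquad q<\frac N{N-2},
\end{equation}
there are two possibilities. If $k=0$, then $u$ extends to a $C^2$ solution of the equation in all of $\R^N$. If $k>0$, then
\begin{equation}\label{limit}
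\lim_{x\to0}|x|^{N-2}u(x)=c_Nk,\qquad\text{where}\quad c_N=\frac1{(N-2)|S^{N-1}|}.
\end{equation}
\end{theorem}

Most of the proof in \cite{CZ} is spent on $(ii)$. The cases $k=0$ and $k>0$ are handled separately, and each is split in three according to the sign of $p(N-2)-\alpha$. For $k=0$, Lebesgue exponents are improved by iteration. For $k>0$, one iteration removes a chain of singular terms and another shows that the remainder is bounded. Lions' theorem is also quoted along the way.

We replace this by a single estimate. Let $\Gamma_0$ be the fundamental solution of $-\Delta+1$, and write the equation as $-\Delta u+u=Vu$ with $V=I_\alpha[u^p]u^{q-1}$. A truncation shows that $u=\Gamma_0*\mu$ with $\mu=Vu\,dx+k\delta_0$. Under \eqref{sub}, the integrability common to all potentials of finite measures already puts $V$ in $L^s$ near the origin, for some $s>\frac N2$. Because $u$ is itself a potential, the triangle inequality then gives
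$$0\le u(x)-k\Gamma_0(x)\le\varepsilon u(x)+C_\varepsilon\qquad(x\ne0).$$
The term $\varepsilon u(x)$ is a finite number, so it can be moved to the left, one point at a time. No norm of $u$ is absorbed, and hence none has to be proved finite by iteration. Both alternatives in $(ii)$ follow from the resulting bound.

The ingredients have well-known sources. Lemma \ref{rep} is a version of the theorem of \cite{BL}. We prove it by a classical device of potential theory: add a small multiple of the fundamental solution and truncate. Viewing a nonlinearity as a linear potential is standard, see for instance \cite{GS}, and so is the role of the condition $s>\frac N2$, see \cite{S,AS}. Lemma \ref{key} rests on the simplest form of the $3G$ inequality \cite{CFZ}. Estimates of this type underlie the theory of small perturbations of Green functions \cite{P}; for related potential-theoretic work on singularities see \cite{HN,HO}. Our arguments for the decay at infinity and for $(i)$ are condensed from \cite{CZ}. The contribution of this note is the use of pointwise absorption in place of all the iterations. None of the results just mentioned is assumed below.

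Among related papers on the nonlocal problem, the closest is that of Ghergu and Taliaferro \cite{GT}. For the inequality $0\le-\Delta u\le I_\alpha[u^p]u^q$ they obtain $u=O(|x|^{2-N})$ in a range containing \eqref{sub}, using rescaling and an iteration of Lebesgue exponents. Ghergu and Yu \cite{GY} extend the Brezis--Lions theorem to variable potentials and determine when solutions comparable to $|x|^{2-N}$ exist in a punctured ball. Gu, Jevnikar and Yang \cite{GJY} prove a representation formula for a fractional equation, assuming an upper bound by the fundamental solution. The existence of singular solutions of \eqref{eq} is a separate result, \cite[Theorem 1.2]{CZ}, which we neither use nor revisit.

Section 2 contains two linear lemmas, and Section 3 derives Theorem \ref{main} from them. The Appendix recalls the textbook facts on $\Gamma_0$ and on Poisson's equation that we need.

\section{Preliminary}

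We write $B_r$ for the open ball of radius $r$ about the origin, and $c,C$ for positive constants that may change from line to line. For a nonnegative measure or function $\mu$, put
$$\G[\mu](x)=\int_{\R^N}\Gamma_0(x-y)\,d\mu(y)\in[0,+\infty],\qquad \Gamma_0(0)=+\infty.$$
The kernel $\Gamma_0$ is smooth away from the origin and satisfies (see the Appendix)
\begin{equation}\label{green}
0<\Gamma_0(x)\le c_N|x|^{2-N},\quad \lim_{x\to0}|x|^{N-2}\Gamma_0(x)=c_N,\quad \int_{\R^N}\Gamma_0=1,\quad \nabla\Gamma_0\in L^1(\R^N).
\end{equation}
In particular,
\begin{equation}\label{green2}
|x|^{2-N}\le C(\Gamma_0(x)+1)\qquad\text{and}\qquad \Gamma_0\in L^t(\R^N)\ \text{ for }\ 1\le t<\tfrac N{N-2}.
\end{equation}

\begin{lemma}\label{rep}
Let $u\in C^2(\R^N\setminus\{0\})$. Suppose that $u$ and $f:=-\Delta u+u$ are nonnegative, and bounded outside $B_1$. Then $f\in L^1_{\rm loc}(\R^N)$, and there is $k\ge0$ such that
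$$u(x)=\G[f](x)+k\Gamma_0(x)\quad\text{for every }x\ne0.$$
\end{lemma}

\begin{proof}
Fix a smooth, concave, nondecreasing function $\phi$ on $[0,\infty)$ that equals the identity on $[0,1]$ and is constant on $[2,\infty)$. Given $r>0$, set
$$w=u+r\Gamma_0,\qquad M=\sup_{|x|\ge r}w,\qquad \tau=w/M,\qquad v=M\phi(\tau).$$
Then $v=w$ for $|x|\ge r$. Since $w\to+\infty$ at the origin, $v$ is constant near that point and extends to a bounded function in $C^2(\R^N)$. From $-\Delta w+w=f$ we get, for $x\neq0$,
$$g_r:=-\Delta v+v=\phi'(\tau)f-M\phi''(\tau)|\nabla\tau|^2+M\big[\phi(\tau)-\tau\phi'(\tau)\big]\ge0,$$
because $\phi'\ge0$, $\phi''\le0$ and $\phi(0)=0$. The function $g_r$ is continuous on $\R^N$ and equals $f$ for $|x|>r$, so it is bounded. Uniqueness of bounded solutions (see the Appendix) gives $v=\G[g_r]$. Thus
$$u(x)+r\Gamma_0(x)=\int_{|y|>r}\Gamma_0(x-y)f(y)\,dy+\int_{B_r}\Gamma_0(x-y)g_r(y)\,dy\qquad(|x|>r).$$

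Fix $x\ne0$ and let $r\to0$. The first integral increases to $\G[f](x)$, so $\G[f](x)\le u(x)<\infty$. This implies $f\in L^1_{\rm loc}(\R^N)$. As $g_r\ge0$ and $\Gamma_0$ is continuous at $x$, the second integral equals $k_r(\Gamma_0(x)+o(1))$, where $k_r=\int_{B_r}g_r\ge0$. Therefore
$$\lim_{r\to0}k_r=\frac{u(x)-\G[f](x)}{\Gamma_0(x)}.$$
The left side does not depend on $x$, and it is the required constant $k$.
\end{proof}

The next estimate takes the place of the bootstrap.

\begin{lemma}\label{key}
Let $\frac N2<s<\infty$. There is $C_0=C_0(N,s)$ such that, for every nonnegative $W\in L^s(\R^N)$ and every finite nonnegative measure $\mu$,
$$\G\big[W\,\G[\mu]\big](x)\le C_0\norm{W}_{L^s(\R^N)}\big(\G[\mu](x)+\mu(\R^N)\big)$$
at each point $x$ where $\G[\mu](x)<\infty$.
\end{lemma}

\begin{proof}
Let $z\ne x$. For any $y$, one of the distances $|x-y|$, $|y-z|$ is at least $\frac12|x-z|$. By \eqref{green} and \eqref{green2}, the smaller of $\Gamma_0(x-y)$ and $\Gamma_0(y-z)$ is then at most $C(\Gamma_0(x-z)+1)$. Hence
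$$\Gamma_0(x-y)\Gamma_0(y-z)\le C\big(\Gamma_0(x-z)+1\big)\big(\Gamma_0(x-y)+\Gamma_0(y-z)\big).$$
Since $s'=\frac s{s-1}<\frac N{N-2}$, we have $\Gamma_0\in L^{s'}(\R^N)$, and H\"older's inequality yields
$$\int_{\R^N}\Gamma_0(x-y)W(y)\Gamma_0(y-z)\,dy\le 2C\norm{\Gamma_0}_{L^{s'}}\norm{W}_{L^s}\big(\Gamma_0(x-z)+1\big).$$
Now integrate against $d\mu(z)$ and apply Tonelli's theorem. The point $z=x$ carries no mass, because $\G[\mu](x)<\infty$.
\end{proof}

\section{Classification of singularities}

From now on $u$ is as in Theorem \ref{main}, and
$$V=I_\alpha[u^p]u^{q-1},\qquad f=Vu=-\Delta u+u.$$
The last expression shows that $f$ is continuous away from the origin. For $\lambda>0$ we split the Riesz kernel as
\begin{equation}\label{split}
|x|^{\alpha-N}=K_\lambda(x)+\min\{|x|^{\alpha-N},\lambda\}.
\end{equation}
The function $K_\lambda\ge0$ has compact support and lies in $L^m(\R^N)$ for $1\le m<\frac N{N-\alpha}$. The second term is Lipschitz and at most $\lambda$. Hence
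\begin{equation}\label{riesz}
I_\alpha[u^p]\le K_\lambda*u^p+\lambda\int_{\R^N}u^p\,dx.
\end{equation}

\begin{proposition}\label{mass}
The function $f$ is integrable on $\R^N$ and bounded outside every ball $B_r$. There is $k\ge0$ such that
\begin{equation}\label{pot}
u(x)=\G[\mu](x)\quad\text{for every }x\ne0,\qquad\text{where}\quad\mu=f\,dx+k\delta_0,
\end{equation}
and \eqref{weak} holds. Under \eqref{super}, $k=0$.
\end{proposition}

\begin{proof}
Since $u$ tends to zero at infinity, so does $K_\lambda*u^p$. As $\lambda$ is arbitrary in \eqref{riesz} and $q\ge1$, the same is true of $I_\alpha[u^p]$, $V$ and $f$. So $f$ is bounded outside every $B_r$, and Lemma \ref{rep} gives \eqref{pot} and $f\in L^1_{\rm loc}(\R^N)$.

Choose $R$ with $V\le\frac12$ outside $B_R$, and then $C$ so that $h=u-Ce^{-|x|/2}\le0$ on $\partial B_R$. Outside $B_R$ we have $\Delta u\ge\frac12u$ and $\Delta e^{-|x|/2}\le\frac14e^{-|x|/2}$, so $\Delta h\ge\frac12h$. Thus $h$ has no positive maximum there. Since $h\to0$ at infinity, it follows that $f\le u\le Ce^{-|x|/2}$ outside $B_R$. Hence $f\in L^1(\R^N)$ and $\mu$ is finite. Fubini's theorem and \eqref{pot} now give $\int u(-\Delta\xi+\xi)\,dx=\int\xi\,d\mu$, which is \eqref{weak}.

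Suppose that $k>0$. Then $u\ge k\Gamma_0\ge c|x|^{2-N}$ in $B_1\setminus\{0\}$, and $u\in L^p(\R^N)$ forces $p(N-2)<N$. For $0<|x|\le\rho\le1$,
$$I_\alpha[u^p](x)\ge(2\rho)^{\alpha-N}\int_{B_\rho}u^p\,dy\ge c\rho^{\alpha-p(N-2)}.$$
The choices $\rho=1$ and $\rho=|x|$ give $f\ge c|x|^{-q(N-2)}$ and $f\ge c|x|^{\alpha-(p+q)(N-2)}$ in $B_1\setminus\{0\}$. Since $f$ is integrable, $q(N-2)<N$ and $(p+q)(N-2)<N+\alpha$. So \eqref{super} fails.
\end{proof}

\begin{proposition}\label{bound}
Under \eqref{sub}, for each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that
\begin{equation}\label{two}
k\Gamma_0\le u\le\frac{k\Gamma_0+C_\varepsilon}{1-\varepsilon}\quad\text{in }\ \R^N\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
We first check that $V\in L^s(B_1)$ for some $s>\frac N2$. Together, the first and third conditions in \eqref{sub} say that $\max\{p(N-2)-\alpha,0\}+(q-1)(N-2)<2$. So we can fix $a,b$ with
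$$a>\max\{p(N-2)-\alpha,0\},\qquad b>(q-1)(N-2),\qquad a+b<2.$$
By \eqref{pot}, \eqref{green2} and Minkowski's inequality, $u\in L^t(\R^N)$ for $1\le t<\frac N{N-2}$. In particular $u^{q-1}\in L^{N/b}(B_1)$. Interpolating with $u\in L^p(\R^N)$, where $p<\frac N{N-2}$, we also have
$$u^p\in L^\theta(\R^N)\ \text{ for }\ \frac{p(N-2)}N<\frac1\theta\le1,\qquad\text{while}\quad K_1\in L^m(\R^N)\ \text{ for }\ \frac{N-\alpha}N<\frac1m\le1.$$
The numbers $\frac1\theta+\frac1m-1$ fill the interval $\big(\frac{p(N-2)-\alpha}N,1\big]$, which contains the positive number $\frac aN$. Young's convolution inequality therefore gives $K_1*u^p\in L^{N/a}(\R^N)$, and $I_\alpha[u^p]\in L^{N/a}(B_1)$ by \eqref{riesz}. By H\"older's inequality,
$$V\in L^s(B_1)\qquad\text{with}\quad s=\frac N{a+b}>\frac N2.$$

Now take $r\in(0,1)$ so small that $W=V\chi_{B_r}$ satisfies $C_0\norm{W}_{L^s}\le\varepsilon$. For $x\ne0$, we use \eqref{pot}, Lemma \ref{key} and $\int\Gamma_0=1$ to obtain
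\begin{align*}
0\le u(x)-k\Gamma_0(x)&=\G[Wu](x)+\G[f\chi_{\R^N\setminus B_r}](x)\\
&\le\varepsilon u(x)+\varepsilon\mu(\R^N)+\sup_{|y|\ge r}f(y)=:\varepsilon u(x)+C_\varepsilon.
\end{align*}
Since $u(x)$ is finite, this is \eqref{two}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Proposition \ref{mass} contains everything except $(ii)$, so assume \eqref{sub}. Multiply \eqref{two} by $|x|^{N-2}$, let $x\to0$, and then let $\varepsilon\to0$. This proves \eqref{limit}.

If $k=0$, then \eqref{two} says that $u$ is bounded, and by \eqref{riesz} so is $f$. Since $\nabla\Gamma_0\in L^1(\R^N)$, the formula $u=\G[f]$ extends $u$ to a positive, bounded, Lipschitz function on $\R^N$. Thus $u^p$ and $u^q$ are uniformly H\"older continuous. By \eqref{split}, $I_\alpha[u^p]$ is the sum of $K_1*u^p$, which is H\"older continuous because $K_1\in L^1(\R^N)$, and a term which is Lipschitz because $u^p\in L^1(\R^N)$. By \eqref{weak}, the distributional Laplacian of $u$ on $\R^N$ is therefore the locally H\"older continuous function $u-f$. Hence $u\in C^2(\R^N)$, and the equation holds at every point.
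\end{proof}

\section{Appendix}

Let $H_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/(4t)}$ be the heat kernel. Then $\Gamma_0=\int_0^\infty e^{-t}H_t\,dt$, as both sides have Fourier transform $(1+|\zeta|^2)^{-1}$. The identities $\norm{H_t}_{L^1}=1$ and $\norm{\nabla H_t}_{L^1}=Ct^{-1/2}$ give the last two statements in \eqref{green}. For the first two, substitute $t=|x|^2\sigma$:
$$|x|^{N-2}\Gamma_0(x)=\int_0^\infty(4\pi\sigma)^{-N/2}e^{-1/(4\sigma)}e^{-|x|^2\sigma}\,d\sigma.$$
As $|x|$ decreases to $0$, the right side increases to $\int_0^\infty(4\pi\sigma)^{-N/2}e^{-1/(4\sigma)}\,d\sigma=c_N$.

If $v$ and $g=-\Delta v+v$ are bounded and continuous on $\R^N$, then $v=\Gamma_0*g$ everywhere. Indeed, the difference is a bounded continuous function annihilated by $-\Delta+1$. This operator is injective on tempered distributions, as one sees by dividing by $1+|\zeta|^2$ on the Fourier side.

Finally, a continuous function whose distributional Laplacian is locally H\"older continuous is of class $C^2$. On any ball it differs from the Newtonian potential of its Laplacian by a harmonic function (Weyl's lemma), and that potential is $C^2$ by \cite[Lemma 4.2]{GiT}.

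\end{document}
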